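# A short proof of the substitution lemma for multiple context-free languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duncan, Elder, Frenkel and Lyu proved a Substitution Lemma for multiple context-free languages by analysing runs of tree stack automata. We prove it directly from the definition of a multiple context-free grammar, by cutting a derivation tree at one node. The proof takes less than a page and uses no automata, normal forms or earlier theorems. It also gives a stronger statement: the "pumpable" alternatives are unnecessary, one family of substitution sets serves all values of the parameters, and one factorisation satisfies both quantitative conclusions.

## 1. The theorem and what is new

Let $\Sigma$ be a finite alphabet and $L\subseteq\Sigma^*$. Some positions of a word $w$ may be *marked*. For an occurrence $u$ of a factor of $w$, we write $|u|_\#$ for the number of marked positions in it. All numerical parameters are integers. We abbreviate "$k$-multiple context-free" to $k$-MCF; the definition is recalled in Section 2.

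Let $U\subseteq(\Sigma^*)^s$. A factorisation
$$w=w_0u_1w_1\cdots u_sw_s$$
is *$U$-switchable* if $(u_1,\dots,u_s)\in U$ and
$$w_0v_1w_1\cdots v_sw_s\in L\qquad\text{for all }(v_1,\dots,v_s)\in U.$$
A word $w\in L$ is *$(\alpha,\beta)$-pumpable* if $w=xyz$ with $\alpha\le|y|\le\beta$ and $xy^nz\in L$ for all $n\ge0$.

The following is the main theorem of [2].

**Theorem 1** (Substitution Lemma; Duncan, Elder, Frenkel and Lyu). *Let $L\subseteq\Sigma^*$ be an infinite $k$-MCF language and let $\mu\ge1$. There are $M\ge1$ and sets $U_1,\dots,U_M$, with $U_i\subseteq(\Sigma^*)^{m_i}$ and $1\le m_i\le k$, such that the following hold.*

1. *For each $i$ and each $(u_1,\dots,u_{m_i})\in U_i$, some word of $L$ has a $U_i$-switchable factorisation $w_0u_1w_1\cdots u_{m_i}w_{m_i}$.*

2. *For each $\lambda\ge1$ there is $N_\lambda\ge\mu$ such that every $w\in L$ with $|w|_\#\ge N_\lambda$ either is $(\mu,N_\lambda)$-pumpable or has a $U_i$-switchable factorisation, for some infinite $U_i$, with*
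$$\sum_{j=0}^{m_i}|w_j|_\#\ge\lambda\qquad\text{and}\qquad\sum_{j=1}^{m_i}|u_j|_\#\ge\mu .$$

3. *There is $N_\mu\ge1$ such that every $w\in L$ with $|w|_\#\ge N_\mu$ either is $(\mu,N_\mu)$-pumpable or has a $U_i$-switchable factorisation, for some infinite $U_i$, with*
$$\mu\le\sum_{j=1}^{m_i}|u_j|_\#\le N_\mu .$$

### Previous work

Seki, Matsumura, Fujii and Kasami [10] proved a weak pumping lemma for MCF languages, which supplies only some word that can be pumped. The natural strong pumping lemma fails for this class [4], as does a weak form of Ogden's lemma [3]. Theorem 1 is useful because it nevertheless applies to every word with enough marks.

The only previous proof of Theorem 1 known to me is that of [2]. It has four stages.

- It invokes Denkinger's theorem [1] to replace the grammar by a $k$-restricted tree stack automaton, and then normalises the automaton and its runs.
- It encodes the visits of a run to a vertex by up-down vectors and history arrays, from which it defines the sets $U_i$.
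- It proves three lemmas: on splicing two runs, on the number of letters read at a vertex, and on pumping when a run stays at a vertex for a long time.
- It gives separate arguments on the final tree of the run for parts 2 and 3.

### What is new

We give a direct proof of the following statement, from which Theorem 1 follows in a few lines.

**Theorem 2.** *Let $L\subseteq\Sigma^*$ be a $k$-MCF language. There are a constant $C\ge1$ and a finite family $\mathcal U$ of infinite sets, each contained in $(\Sigma^*)^s$ for some $1\le s\le k$, with the following property. For every $\mu\ge1$, every $w\in L$ with $|w|_\#\ge C\mu$ has a $U$-switchable factorisation $w=w_0u_1w_1\cdots u_sw_s$, for some $U\in\mathcal U$, with*
$$\mu\le\sum_{j=1}^{s}|u_j|_\#\le C\mu .$$

The simplification comes from working in a derivation tree instead of the tree built by an automaton. Two subtrees can be exchanged as soon as they are derived from the same nonterminal, so no history has to be recorded and no runs have to be spliced. Also, a rule writes boundedly many letters, whereas an automaton may read arbitrarily many at one vertex. This removes the pumpable case and the two lemmas that deal with letters read at a vertex.

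### Credit for the ingredients

The contribution is the short route and the sharper statement; the individual ideas are known.

Choosing a deepest heavy node of a derivation tree is a classical device for context-free languages, used by Lewis, Stearns and Hartmanis [7] and in the interchange lemma [9]. Counting only marked positions is due to Ogden [8]. Replacing a subtree of an MCF derivation is standard; see for example [6, 10, 11].

Recording which components of a tuple survive, and in what order, underlies the non-deleting and non-permuting normal forms [5, 10]. We use that idea without constructing either normal form. From [2] we keep the overall plan of descending a tree, and the observation that a sufficiently long tuple cannot lie in any of the finite substitution sets.

## 2. Grammars

We use the standard definition, as in [2, 6]. A *$k$-MCF grammar* has a finite set of *nonterminals*, each with a *rank* in $\{1,\dots,k\}$, a start nonterminal $S$ of rank $1$, and a finite set of *rules*
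$$A(\alpha_1,\dots,\alpha_r)\leftarrow B_1(\mathbf x_1),\dots,B_n(\mathbf x_n)\qquad(n\ge0).$$
Here $A,B_1,\dots,B_n$ are nonterminals, $r$ is the rank of $A$, and $\mathbf x_i$ is a tuple of variables whose length is the rank of $B_i$. All these variables are distinct. The $\alpha_j$ are words in these variables and the letters of $\Sigma$, and each variable occurs at most once in $\alpha_1\cdots\alpha_r$.

Derivation trees and their values are defined inductively. A *derivation tree from $A$* has a root labelled by a rule as above, and the $n$ children of the root carry derivation trees from $B_1,\dots,B_n$. Its *value* is the tuple $(\alpha_1,\dots,\alpha_r)$ with the value of the $i$th subtree substituted for $\mathbf x_i$, for each $i$.

Let $L(A)\subseteq(\Sigma^*)^r$ be the set of values of derivation trees from $A$. The grammar *generates* $L(S)$, and a language is *$k$-MCF* if some such grammar generates it.

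A rule may reorder or discard the components it receives. However, since it uses each variable at most once, **evaluation never copies**: an occurrence of a letter in the value at a node gives rise to at most one occurrence in the value at its parent, and hence to at most one at the root.

## 3. The proof

**Proof of Theorem 2.** Fix any $k$-MCF grammar generating $L$.

*The sets and the constant.* For a nonterminal $A$ of rank $r$ and a nonempty sequence $J=(j_1,\dots,j_s)$ of distinct elements of $\{1,\dots,r\}$, put
$$U_{A,J}=\{(v_{j_1},\dots,v_{j_s}) : (v_1,\dots,v_r)\in L(A)\}.$$
There are finitely many such sets, and $s\le r\le k$. Let $\mathcal U$ consist of the infinite ones. Choose $b\ge1$ greater than the total length of every tuple in the finite ones. Choose $c\ge1$ such that, in every rule, the number of occurrences of letters of $\Sigma$ plus the number $n$ of terms on the right is at most $c$. Put $C=bc$.

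*Choosing a node.* Let $w\in L$ have $|w|_\#\ge C\mu$, and fix a derivation tree from $S$ with value $w$. Each position of $w$ comes from an occurrence of a letter in the rule at exactly one node. We say that the position is *written* at that node. Let $f(\nu)$ be the number of marked positions of $w$ written at the node $\nu$ or at its descendants.

At the root, $f=|w|_\#\ge b\mu$. Let $\nu$ be a deepest node with $f(\nu)\ge b\mu$. Each child of $\nu$ contributes less than $b\mu$ to $f(\nu)$. Each occurrence of a letter in the rule at $\nu$ contributes at most $1\le b\mu$, because evaluation never copies. There are at most $c$ contributions in all, so
$$b\mu\le f(\nu)\le cb\mu=C\mu. \tag{1}$$

*Cutting at that node.* The subtree at $\nu$ is a derivation tree from some nonterminal $A$, with some value $(z_1,\dots,z_r)$. Evaluate the rest of the tree again, using a tuple $(y_1,\dots,y_r)$ of distinct new letters as the value at $\nu$. Because evaluation never copies, the result at the root is
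$$w_0\,y_{j_1}\,w_1\cdots y_{j_s}\,w_s,$$
where $s\ge0$, the $w_i$ lie in $\Sigma^*$, and the entries of $J=(j_1,\dots,j_s)$ are distinct.

Substituting words for the letters $y_j$ commutes with applying rules. So if we replace the subtree at $\nu$ by any derivation tree from $A$, we find that
$$w_0\,v_{j_1}\,w_1\cdots v_{j_s}\,w_s\in L\qquad\text{for all }(v_1,\dots,v_r)\in L(A). \tag{2}$$

The original subtree gives $w=w_0u_1w_1\cdots u_sw_s$ with $u_i=z_{j_i}$. The positions in the $u_i$ are written inside that subtree, and those in the $w_i$ are written outside it. Therefore
$$\sum_{i=1}^s|u_i|_\#=f(\nu),$$
which lies between $\mu$ and $C\mu$ by (1). In particular $s\ge1$, and (2) says that the factorisation is $U_{A,J}$-switchable. Finally, $(u_1,\dots,u_s)\in U_{A,J}$ has total length at least $f(\nu)\ge b$. By the choice of $b$, the set $U_{A,J}$ is infinite, so it belongs to $\mathcal U$. ∎

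**Proof of Theorem 1.** Take $C$ and $\mathcal U$ from Theorem 2. Let $U_1,\dots,U_M$ be those $U\in\mathcal U$ for which some word has a $U$-switchable factorisation. Since $L$ is infinite, Theorem 2 applies to some long word with all positions marked, so $M\ge1$.

If $w_0u_1w_1\cdots u_sw_s$ is $U_i$-switchable, then by definition so is $w_0v_1w_1\cdots v_sw_s$ for every $(v_1,\dots,v_s)\in U_i$. This proves part 1.

Put $N_\lambda=C\mu+\lambda$. If $w\in L$ and $|w|_\#\ge N_\lambda$, then Theorem 2 gives a $U_i$-switchable factorisation with $U_i$ infinite and
$$\mu\le\sum_j|u_j|_\#\le C\mu\le N_\lambda,\qquad\text{and hence}\qquad\sum_j|w_j|_\#\ge N_\lambda-C\mu=\lambda .$$
This proves part 2, and the case $\lambda=\mu$ proves part 3. ∎

## 4. A use of the stronger statement

This section is not needed for the proof above. It illustrates the benefit of having $\mathcal U$ independent of $\mu$.

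Lehner and Lindorfer [6] proved that
$$K=\{a_1^{n_1}\cdots a_{2k+1}^{n_{2k+1}} : n_1\ge\dots\ge n_{2k+1}\ge0\}$$
is not $k$-MCF. It is observed in [2, §5.2.2] that Theorem 1, applied with all positions marked, cannot prove this for $k=2$. Theorem 2 with all positions marked does prove it, for every $k$, through the exchange argument of [6].

Suppose that $K$ is $k$-MCF. Take $C$ and $\mathcal U$ from Theorem 2, and put $M=|\mathcal U|$ and $n=C(C+1)^{2M}$. Mark every position of $w=a_1^n\cdots a_{2k+1}^n$. Applying Theorem 2 with $\mu=(C+1)^e$ for $e=0,\dots,2M$ gives $2M+1$ switchable factorisations of $w$, whose tuples have strictly increasing total lengths. Three of them use the same set $U$. Call their tuples $\mathbf u,\mathbf u',\mathbf u''$, in order of increasing length.

Let $d_i$ be the number of occurrences of $a_i$ in $\mathbf u'$ minus the number in $\mathbf u$. Replacing $\mathbf u$ by $\mathbf u'$ in the first factorisation gives a word of $K$ with exponents $n+d_i$. Replacing $\mathbf u'$ by $\mathbf u$ in the second gives one with exponents $n-d_i$. Both sequences of exponents are non-increasing, so the $d_i$ are all equal. They are positive because $\mathbf u'$ is longer than $\mathbf u$. The same reasoning applies to $\mathbf u'$ and $\mathbf u''$.

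Thus each of the $2k+1$ letters occurs in $\mathbf u'$ at least once and fewer than $n$ times. But $\mathbf u'$ has at most $k$ components, so one of them contains three different letters. Being a factor of $w$, that component contains a whole block $a_i^n$, a contradiction.
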